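# Infinite direct sums of modules with semilocal endomorphism rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Azumaya's uniqueness theorem from local to semilocal endomorphism rings. Two direct sums of modules with semilocal endomorphism rings are isomorphic if and only if they have the same multiplicity at every maximal ideal that is closed under infinite sums of endomorphisms. There is no restriction on the base ring, on the number of summands or on their size. Consequently, Kaplansky's first two test problems have a positive answer for these direct sums, and the weak Krull–Schmidt theorem extends to arbitrary families of biuniform modules. The remaining maximal ideals give rise to linear inequalities of the kind that Herbera and Příhoda realized with projective modules over semilocal rings.

Azumaya's theorem [A] classifies direct sums of modules with local endomorphism rings by a family of cardinals. Many natural modules have only a semilocal endomorphism ring. Examples are artinian modules [CD], linearly compact modules and modules of finite Goldie and dual Goldie dimension [HS], and finitely presented modules over semilocal rings [FH2]. Their decompositions need not be unique [FHLV]. However, their *finite* direct sums are classified by integers attached to the maximal ideals of the endomorphism rings [FH1], [F2], [FPe].

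For infinite direct sums, there are two main lines of work. The first starts from Příhoda's theorem that a projective module is determined by its radical factor [P2], and it applies to finitely generated summands. It led Herbera and Příhoda to describe the projective modules over noetherian semilocal rings by linear equations [HP1]. In [HP2] they built, from the example of Gerasimov and Sakhaev [GS], semilocal rings for which inequalities are needed.

The second line concerns uniserial modules. Their direct sums were classified by Dung and Facchini [DF] and Příhoda [P1], and a categorical treatment was given in [FPr]. An example of Puninski [Pu] shows that some invariants of the finite theory are lost in infinite sums.

In this paper we solve the isomorphism problem for all direct sums of modules with semilocal endomorphism rings. We call a maximal ideal *persistent* if it is closed under sums of summable families, and *transient* otherwise. Theorem 1.4 states that the multiplicities at the persistent ideals are a complete set of invariants. The difficulty is to show that the transient ideals can be ignored. A uniserial module with a transient ideal is countably generated, so isomorphisms can be built one generator at a time. In general there is no such bound. We show instead that, wherever two decompositions disagree at a transient ideal, both of them absorb that ideal infinitely often.

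In §1 we define the invariants and state the main theorem. In §2 we prove their invariance. In §3 we draw consequences and give examples, one of which answers a question in [HP2]. In §4 we study transient ideals, and in §5 we prove Theorem 1.4.

## 1. Preliminaries and overview

Throughout, $R$ is a ring with $1$. Modules are right $R$-modules unless stated otherwise, and maps act on the left. The Jacobson radical of a ring $S$ is $J(S)$. Ideals, including maximal ideals, are two-sided unless a side is named.

If $\epsilon$ is an idempotent of $E=\operatorname{End}(G)$, we identify $\operatorname{End}(\epsilon G)$ with $\epsilon E\epsilon$. Its radical is $\epsilon J(E)\epsilon$.

### 1.1. Semilocal endomorphism rings

Let $\mathcal S$ be the class of modules with semilocal endomorphism ring, including $0$. We use two standard facts, see [F1, Chapter 4] and [E].

* The class $\mathcal S$ is closed under finite direct sums and direct summands.
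* (*Cancellation.*) If $M\in\mathcal S$ and $M\oplus Z\cong M\oplus Z'$ for arbitrary modules $Z,Z'$, then $Z\cong Z'$.

### 1.2. Points and dimensions

**Definition 1.1.** Let $M\in\mathcal S$, and let $\mathfrak m$ be a maximal ideal of $S=\operatorname{End}(M)$. The *point* defined by $(M,\mathfrak m)$ is the ideal $\mathcal P$ of the category of modules given by
$$\mathcal P(Z,Z')=\{f\colon Z\to Z'\mid \beta f\alpha\in\mathfrak m\ \text{ for all }\alpha\colon M\to Z,\ \beta\colon Z'\to M\}.$$
For any module $Z$, the *dimension* $d_{\mathcal P}(Z)$ is the length, as a cardinal, of the semisimple right $S/\mathfrak m$-module
$$F(Z)=\operatorname{Hom}(M,Z)/\mathcal P(M,Z).$$

Thus $\mathcal P$ is the largest ideal of the category with $\mathcal P(M,M)=\mathfrak m$. The function $d_{\mathcal P}$ is additive on finite direct sums, and $d_{\mathcal P}(Z)=0$ if and only if $1_Z\in\mathcal P$.

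Points are the associated ideals of [FPr], [FPe]. We include a proof of their basic property.

**Lemma 1.2.** *Let $N\in\mathcal S$. Then $n=d_{\mathcal P}(N)$ is finite. If $n>0$, then $\mathfrak n=\mathcal P(N,N)$ is a maximal ideal, $\operatorname{End}(N)/\mathfrak n$ is a ring of $n\times n$ matrices over a division ring, and $(N,\mathfrak n)$ defines the same point and the same dimension as $(M,\mathfrak m)$.*

*Proof.* Let $G=M\oplus N$ and $E=\operatorname{End}(G)$, with projections $\mu,\nu\in E$. There is a simple factor $E_0$ of $E/J(E)$ such that $\mathfrak m$ is the kernel of $\mu E\mu\to E_0$. Since $E_0$ is simple and $\mu\neq0$ in $E_0$, the kernel of $E\to E_0$ is $\mathcal P(G,G)$. Hence $\operatorname{End}(N)/\mathfrak n\cong\nu E_0\nu$.

For any $Z$, the group $H=\operatorname{Hom}(G,Z)/\mathcal P(G,Z)$ is a right $E_0$-module, and $F(Z)=H\mu$. So $d_{\mathcal P}(Z)$ is the length of $H$. In particular, $n$ is the length of $\nu E_0$.

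If $n>0$, the same argument applies to the point $\mathcal Q$ defined by $(N,\mathfrak n)$, and gives $\mathcal Q(G,G)=\mathcal P(G,G)$. The maximality property noted above yields $\mathcal P=\mathcal Q$. Both dimensions of $Z$ then equal the length of $H$. ∎

We say that $\mathcal P$ is a *point of* $N\in\mathcal S$ if $d_{\mathcal P}(N)>0$. If
$$\operatorname{End}(N)/J(\operatorname{End}(N))\cong M_{n_1}(D_1)\times\dots\times M_{n_k}(D_k)$$
for division rings $D_i$, then $N$ has exactly $k$ points, with dimensions $n_1,\dots,n_k$.

### 1.3. Persistent and transient points

A family $(f_i)$ of endomorphisms of a module $G$ is *summable* if each $x\in G$ is killed by almost all $f_i$. Its sum is then an endomorphism of $G$.

Let $L$ be a subquotient of the left $\operatorname{End}(G)$-module $G$, and let $w\in L$. Then almost all $f_iw$ vanish, and $(\sum f_i)w=\sum f_iw$. In particular,
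$$\text{the annihilator of $L$ is closed under sums of summable families.}\tag{1}$$

**Definition 1.3.** The point defined by $(M,\mathfrak m)$ is *persistent* if $\mathfrak m$ is closed under sums of summable families. Otherwise it is *transient*.

The sums of summable families in $\mathfrak m$ form an ideal containing $\mathfrak m$. So the point is transient exactly when $1_M=\sum k_j$ with all $k_j\in\mathfrak m$.

This does not depend on the pair defining the point. Indeed, if $(N,\mathfrak n)$ is another such pair, there are $\alpha\colon N\to M$ and $\beta\colon M\to N$ with $\beta\alpha\notin\mathfrak n$. Then $\beta\alpha=\sum\beta k_j\alpha$ is a sum of elements of $\mathfrak n$.

Persistence is an adaptation of the smallness conditions of [DF] and [FPr].

### 1.4. Main result

**Theorem 1.4.** *Let $(M_i)_{i\in\Lambda}$ and $(N_j)_{j\in\Lambda'}$ be arbitrary families of modules with semilocal endomorphism rings. The following statements are equivalent.*

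(i) $\bigoplus_{i\in\Lambda}M_i\cong\bigoplus_{j\in\Lambda'}N_j$.

(ii) *For every persistent point $\mathcal P$, the cardinals $\sum_{i\in\Lambda}d_{\mathcal P}(M_i)$ and $\sum_{j\in\Lambda'}d_{\mathcal P}(N_j)$ are equal.*

## 2. Direct summands, direct sums and dimensions

The first lemma belongs to the finite theory. We need it with an arbitrary target module.

**Lemma 2.1.** *Let $M\in\mathcal S$, and let $Z$ be any module. If $d_{\mathcal P}(M)\le d_{\mathcal P}(Z)$ for every point $\mathcal P$ of $M$, then $M$ is isomorphic to a direct summand of $Z$.*

*Proof.* Let $\mathfrak m_1,\dots,\mathfrak m_k$ be the maximal ideals of $S=\operatorname{End}(M)$, with points $\mathcal P_1,\dots,\mathcal P_k$. By hypothesis, $\operatorname{Hom}(M,Z)/\mathcal P_r(M,Z)$ contains a copy of $S/\mathfrak m_r$. So there is $\alpha_r\colon M\to Z$ such that $\alpha_rs\in\mathcal P_r$ implies $s\in\mathfrak m_r$.

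The image of $\operatorname{Hom}(Z,M)\alpha_r$ in $S/\mathfrak m_r$ is then a left ideal with zero right annihilator, so it is the whole ring. Choose $\beta_r$ with $\beta_r\alpha_r\equiv1 \pmod{\mathfrak m_r}$. Choose $c_r\in S$ congruent to $1$ modulo $\mathfrak m_r$ and to $0$ modulo the other maximal ideals. Then $(\sum c_r\beta_r)(\sum\alpha_rc_r)\in1+J(S)$ is invertible. ∎

**Proposition 2.2.** *If $\mathcal P$ is persistent, then $d_{\mathcal P}(\bigoplus Z_i)=\sum d_{\mathcal P}(Z_i)$ for every family of modules $(Z_i)$. In particular, (i) implies (ii) in Theorem 1.4.*

*Proof.* We keep the notation of Definition 1.1. We claim that almost all members of any summable family in $S$ lie in $\mathfrak m$.

Otherwise there is a summable sequence $(f_n)$ in $S\setminus\mathfrak m$. Let $s_1,\dots,s_r\in S$ lift the matrix units of $S/\mathfrak m$. For each $n$, the elements $f_ns_1,\dots,f_ns_r$ generate $S/\mathfrak m$ as a left ideal. So there is $g_n\in\sum_l Sf_ns_l$ with $g_n\equiv1\pmod{\mathfrak m}$. The sequence $(g_n)$ is summable, and $g_1=\sum_n(g_n-g_{n+1})$. This contradicts persistence and proves the claim.

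The natural map $\bigoplus F(Z_i)\to F(\bigoplus Z_i)$ is injective. To see that it is onto, let $\alpha\colon M\to\bigoplus Z_i$ have components $\alpha_i$. Whenever $\alpha_i\notin\mathcal P$, choose $\beta_i\colon Z_i\to M$ with $\beta_i\alpha_i\notin\mathfrak m$. These products form a summable family, so there are only finitely many such $i$.

After subtracting these components, we may assume that all $\alpha_i\in\mathcal P$. Then $\beta\alpha=\sum(\beta|_{Z_i})\alpha_i\in\mathfrak m$ for every $\beta\colon\bigoplus Z_i\to M$. Hence $\alpha\in\mathcal P$. ∎

## 3. Some consequences and examples

Nothing in this section is used in the proof of Theorem 1.4. We start with Kaplansky's test problems.

**Corollary 3.1.** *Let $X$, $Y$ and $Z$ be arbitrary direct sums of modules with semilocal endomorphism rings. Each of the following conditions implies that $X\cong Y$.*

(i) *Each of $X$ and $Y$ is isomorphic to a direct summand of the other.*

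(ii) *$X^n\cong Y^n$ for some $n\ge1$.*

(iii) *$X\oplus Z\cong Y\oplus Z$, and $d_{\mathcal P}(Z)$ is finite for every persistent point $\mathcal P$.*

*Proof.* Each condition gives $d_{\mathcal P}(X)=d_{\mathcal P}(Y)$ for all persistent $\mathcal P$. Apply Proposition 2.2 and Theorem 1.4. ∎

**Examples 3.2.** Let $0\ne M\in\mathcal S$ and $S=\operatorname{End}(M)$.

(i) The left $S$-module $M$ has a simple subquotient. Its annihilator is maximal, because $S$ is semilocal. By (1), $M$ has a persistent point. In particular, if $S$ is local then its only point $\mathcal P$ is persistent. In that case, for indecomposable $N$, the dimension $d_{\mathcal P}(N)$ is $1$ if $N\cong M$ and $0$ otherwise. So Theorem 1.4 contains Azumaya's uniqueness theorem.

(ii) If $M$ is finitely generated, then summable families have finite support. Hence all points of $M$ are persistent.

(iii) The same conclusion holds if $M$ is artinian. Almost all members of a summable family vanish on the socle, and so does the sum $g$ of those members. For each $s\in S$, the map $1-sg$ is injective, hence bijective. Thus $g\in J(S)$.

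A nonzero module $U$ is *biuniform* if any two nonzero submodules have nonzero intersection and any two proper submodules have proper sum. We write $[U]_m=[V]_m$ if there are monomorphisms in both directions, and $[U]_e=[V]_e$ if there are epimorphisms in both directions.

Call $U$ *epi-small* if $1_U$ is not the sum of a summable family of non-surjective endomorphisms. For uniserial modules this is the quasi-smallness of [DF], and the next theorem is then due to [DF] and [P1].

**Theorem 3.3.** *Let $(U_i)_{i\in\Lambda}$ and $(V_j)_{j\in\Lambda'}$ be families of biuniform modules. Let $\Lambda_0$ and $\Lambda_0'$ index their epi-small members. Then $\bigoplus U_i\cong\bigoplus V_j$ if and only if there are bijections $\sigma\colon\Lambda\to\Lambda'$ and $\tau\colon\Lambda_0\to\Lambda_0'$ with*
$$[U_i]_m=[V_{\sigma(i)}]_m\quad(i\in\Lambda),\qquad [U_i]_e=[V_{\tau(i)}]_e\quad(i\in\Lambda_0).$$

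*Proof.* We use two facts from [F1, Chapter 9].

* A composite of maps between biuniform modules is injective (surjective) if and only if both factors are.
* The non-injective and the non-surjective endomorphisms of a biuniform module $U$ form ideals $I_U$ and $K_U$, and every proper one-sided ideal lies in one of them.

Hence $U\in\mathcal S$, the maximal ideals of $\operatorname{End}(U)$ are among $I_U$ and $K_U$, and all dimensions of $U$ are $0$ or $1$. In what follows, $V$ is biuniform.

Suppose that $I_U$ is maximal, with point $\mathcal P$. Then $d_{\mathcal P}(V)=1$ exactly when $[V]_m=[U]_m$, and in that case $\mathcal P(V,V)=I_V$. This point is persistent. Indeed, only finitely many members of a summable family in $I_U$ are nonzero on a given submodule $xR\ne0$, and their kernels have a common nonzero element in $xR$.

Suppose that $K_U$ is maximal, with point $\mathcal P$. Then $d_{\mathcal P}(V)=1$ exactly when $[V]_e=[U]_e$, and in that case $\mathcal P(V,V)=K_V$. So all these $V$ are epi-small if $\mathcal P$ is persistent, and none of them is if $\mathcal P$ is transient.

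Therefore the existence of $\sigma$ and $\tau$ implies condition (ii) of Theorem 1.4, and the sums are isomorphic.

Conversely, suppose that the sums are isomorphic. By Proposition 2.2, the two families have equally many members in each class that corresponds to a persistent point. It remains to consider a monogeny (epigeny) class for which $I_U$ (respectively $K_U$) is not maximal. By the above, the corresponding ideal is not maximal for any $V$ in the class. So all these $V$ have local endomorphism rings. By Example 3.2(i), each of them is epi-small and occurs equally often, up to isomorphism, in the two families. ∎

Theorem 1.4 has content even for finite sums. It shows that transient points play the role of the slack variables in [HP2, Proposition 4.1].

**Corollary 3.4.** *Let $M\in\mathcal S$ have $k$ persistent and $\ell$ transient points. Let $V(M)$ be the monoid of isomorphism classes of direct summands of the modules $M^n$. The persistent dimensions embed $V(M)$ in $\mathbb N_0^k$. The image is the solution set of finitely many homogeneous linear equations and congruences, together with $\ell$ homogeneous linear inequalities.*

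*Proof.* Let $A\subseteq\mathbb N_0^{k+\ell}$ be the image of $V(M)$ under all the dimensions, and let $\Gamma=A-A$. By Lemma 2.1, $A=\Gamma\cap\mathbb N_0^{k+\ell}$.

By Theorem 1.4, the persistent dimensions are injective on $V(M)$. So the projection $p$ onto the persistent coordinates is injective on $A$, and hence on $\Gamma$. The other coordinates are therefore given on $\Gamma$ by rational linear forms $\lambda_1,\dots,\lambda_\ell$ in the persistent ones. Thus
$$p(A)=\{x\in\mathbb N_0^k\cap p(\Gamma)\mid\lambda_1(x)\ge0,\dots,\lambda_\ell(x)\ge0\}.$$
Finally, any subgroup of $\mathbb Z^k$ is defined by finitely many equations and congruences. ∎

**Example 3.5.** By [Pu], there is a uniserial module $V$ that is not epi-small. Its endomorphism ring is not local, so it has an injective endomorphism $u$ that is not onto. Take $x\notin u(V)$ and put $U=xR$. Then $u(V)\subseteq U$, so $[U]_m=[V]_m$, and Theorem 3.3 gives
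$$V\oplus U^{(\omega)}\cong U^{(\omega)}.$$
The transient point of $V$ is not a point of the cyclic module $U$. So transient points cannot be included in Theorem 1.4(ii). For $M=U\oplus V$, the monoid of Corollary 3.4 is $\{(x,y)\in\mathbb N_0^2\mid x\ge y\}$, as in the Gerasimov–Sakhaev example [HP2, Theorem 3.1].

At the end of [HP2, §4] it is asked whether a projective module over a semilocal ring lies in $\mathcal S$ whenever it is finitely generated modulo the radical. The next example shows that it need not. We do not decide the question for the particular rings constructed in [HP2].

**Example 3.6.** *There are a semilocal ring $R$ and a projective module $P$ such that $P/PJ(R)$ is finitely generated and $\operatorname{End}(P)$ is not semilocal.*

*Proof.* By [GS], there are a semilocal ring $T$ and a projective $T$-module $P_0$ that is finitely generated modulo $J(T)$ but is not finitely generated. Let $R$ be the ring of eventually constant sequences in $T$ whose entries are all congruent modulo $J(T)$. Its radical consists of the sequences with entries in $J(T)$, and $R/J(R)\cong T/J(T)$.

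Embed $T$ diagonally and put $P=P_0\otimes_TR$. Then $P$ is the module of eventually constant sequences in $P_0$ whose entries are congruent modulo $P_0J(T)$. Moreover, $P/PJ(R)\cong P_0/P_0J(T)$.

A dual basis provides $u\in\operatorname{End}(P_0)$ that fixes a finite set generating $P_0$ modulo the radical, and whose image lies in a finitely generated submodule. So $u$ is not onto, and $h=1-u$ maps $P_0$ into $P_0J(T)$. Let $h_n\in\operatorname{End}(P)$ act as $h$ on the $n$-th entry and as $0$ on the others. Then $1-h_n$ is not onto.

Let $J_n$ be the ideal of $R$ of sequences supported at $n$. The ideals $\operatorname{Hom}(P,PJ_n)$ of $\operatorname{End}(P)$ have pairwise zero products. None lies in the radical, since the $n$-th one contains $h_n$. A semilocal ring has no such infinite family of ideals. ∎

## 4. Transient points

In this section $G$ is any module and $E=\operatorname{End}(G)$. The words *submodule* and *subquotient* refer to the left $E$-module structure. For points $\mathcal P$ and $\mathcal Q$, we write $\mathfrak p=\mathcal P(G,G)$ and $\mathfrak q=\mathcal Q(G,G)$.

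We say that $\mathcal P$ *occurs in* $G$ if it is a point of a module $M=\mu G\in\mathcal S$, where $\mu\in E$ is idempotent. Put $S=\mu E\mu$ and $\mathfrak m=\mathcal P(M,M)$, so that
$$\mathfrak p=\{f\in E\mid\mu EfE\mu\subseteq\mathfrak m\}.$$
Choose $e\in S$ congruent to $\mu$ modulo $\mathfrak m$ and to $0$ modulo the other maximal ideals of $S$. We call $e$ a *marker* of $\mathcal P$. Note that $e\mathfrak m+\mathfrak me\subseteq J(S)\subseteq J(E)$.

**Lemma 4.1.** *With this notation, the following hold.*

(i) *$J(E)\subseteq\mathfrak p$ and $e^2\notin\mathfrak p$. Moreover, $e\in\mathfrak q$ for every point $\mathcal Q\ne\mathcal P$.*

(ii) *$Ee\cap\mathfrak p\subseteq J(E)$.*

(iii) *If $\mathfrak a$ is an ideal of $E$ not contained in $\mathfrak p$, then $e\in\mathfrak a+J(E)$.*

(iv) *If $\mathcal P$ is transient, there is a summable family $(k_j)$ in $E$ such that $e=\sum k_je$ and all $k_je\in J(E)$.*

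*Proof.* (i) We have $\mu J(E)\mu=J(S)\subseteq\mathfrak m$ and $e^2\equiv\mu\pmod{\mathfrak m}$. By Lemma 1.2, $\mathcal Q(M,M)$ is either $S$ or a maximal ideal other than $\mathfrak m$, so it contains $e$.

(ii) The left ideal $I=Ee\cap\mathfrak p$ satisfies $eI=e\mu I\mu\subseteq e\mathfrak m$. Hence $I^2\subseteq J(E)$, and so $I\subseteq J(E)$.

(iii) We have $\mu\mathfrak a\mu+\mathfrak m=S$, so $e\in\mathfrak a+\mathfrak me$.

(iv) Write $\mu=\sum k_j$ with $k_j\in\mathfrak m$. ∎

**Definition 4.2.** A *$\mathcal P$-layer* is a nonzero subquotient $L$ of $G$ such that the annihilator of every nonzero submodule of $L$ is contained in $\mathfrak p$.

A nonzero submodule of a $\mathcal P$-layer is again a $\mathcal P$-layer. By (1), a transient point is never the annihilator of a simple subquotient. Layers serve as a substitute for these missing simple modules.

**Lemma 4.3.** *Every point $\mathcal P$ occurring in $G$ has a layer. If $\mathcal P$ is transient and $w$ is a nonzero element of a $\mathcal P$-layer, then $J(E)w\ne0$.*

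*Proof.* By Zorn's lemma, there is a submodule $W$ of $G$ that is maximal among those on which $1-e$ acts bijectively. Since $(1-e)\mu\in\mathfrak p$ and $\mu\notin\mathfrak p$, the element $1-e$ is not a unit. Thus $W\neq G$.

Suppose that a nonzero submodule $W'/W$ of $G/W$ has annihilator not contained in $\mathfrak p$. By Lemma 4.1(iii), $1-e$ acts on $W'/W$ as an element of $1+J(E)$. So it is bijective on $W'/W$, and hence on $W'$. This contradicts the choice of $W$. Therefore $G/W$ is a layer.

For the second statement, $e\notin\mathfrak p$ gives $eEw\ne0$. By Lemma 4.1(iv), $k_jeEw\ne0$ for some $j$, and $k_jeE\subseteq J(E)$. ∎

The next lemma is a gliding hump argument. It is our tool for producing endomorphisms outside the radical.

**Lemma 4.4.** *Let $L$ be a subquotient of $G$ and let $z_0\in L$. Let $(t_n)_{n\ge0}$ be a summable sequence in $E$, and let $b_n\in J(E)$. Put $\theta_0=1$ and*
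$$\theta_{n+1}=\theta_n(1+\theta_n^{-1}b_nt_n)^{-1},\qquad z_{n+1}=z_n+\theta_n^{-1}b_nt_nz_n.\tag{2}$$
*If $t_nz_n\ne0$ for all $n$, then there are $u_n\in E$ such that $\sum_n b_nu_nt_n\notin J(E)$.*

*Proof.* By induction, $\theta_n\in1+J(E)$ and $\theta_nz_n=z_0$. Put $u_n=(1+t_n\theta_n^{-1}b_n)^{-1}$. Then
$$\theta_n-\theta_{n+1}=b_nt_n(1+\theta_n^{-1}b_nt_n)^{-1}=b_nu_nt_n.$$
Let $h=\sum b_nu_nt_n$, and suppose that $1-h$ is invertible. Put $z=(1-h)^{-1}z_0\in L$. For all large $n$ we have $t_nz=0$ and $\theta_nz=(1-h)z=z_0$. The second equality gives $z=z_n$, so $t_nz_n=0$, a contradiction. ∎

We shall construct the sequences recursively. By (2), to obtain $t_{n+1}z_{n+1}\neq0$ it suffices to choose $b_n$ and $t_{n+1}$ with
$$t_{n+1}z_n=0\qquad\text{and}\qquad t_{n+1}\theta_n^{-1}b_nt_nz_n\ne0.\tag{3}$$

**Proposition 4.5.** *Two distinct transient points occurring in $G$ have no common layer.*

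*Proof.* Suppose that $L$ is a layer for both $\mathcal P$ and $\mathcal Q$. Let $e=\sum k_je$ and $e'=\sum k'_je'$ be their markers, written as in Lemma 4.1(iv). We construct sequences as in Lemma 4.4 with the following properties.

* For even $n$, the element $t_n$ is one of the $k_je$, and $b_n\in e'J(E)$.
* For odd $n$, the element $t_n$ is one of the $k'_je'$, and $b_n\in eJ(E)$.
* No index of either family is used twice, so $(t_n)$ is summable.

Since $eL\neq0$, we can choose $z_0$ and $t_0$ with $t_0z_0\ne0$.

Suppose that $w=t_nz_n\ne0$ and that $n$ is even. Let $\Phi$ be the finite set of indices $j$ of the second family that have already been used or satisfy $k'_je'z_n\ne0$. The element
$$\Big(\sum_{j\notin\Phi}k'_je'\Big)\theta_n^{-1}e'$$
is congruent to $(e')^2$ modulo $J(E)$, so it is not in $\mathfrak q$. Therefore it does not annihilate the submodule $J(E)w$, which is nonzero by Lemma 4.3. Choose $q\in J(E)$ and $j\notin\Phi$ with $k'_je'\theta_n^{-1}e'qw\ne0$. Then $b_n=e'q$ and $t_{n+1}=k'_je'$ satisfy (3). For odd $n$, exchange the roles of the two points.

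Lemma 4.4 gives $h=\sum b_nu_nt_n\notin J(E)$. Since $(k_j)$ and $(k'_j)$ are summable, separating even and odd terms shows that $h\in e'Ee+eEe'$. But Lemma 4.1(i) and (ii) give $e'Ee\subseteq\mathfrak p\cap Ee\subseteq J(E)$, and likewise $eEe'\subseteq J(E)$. This is a contradiction. ∎

**Definition 4.6.** A decomposition $X=\bigoplus_{i\ge1}M_i$ *absorbs* a point $\mathcal P$ if there are nonempty finite sets $C_1,C_2,\dots$ of positive integers, with $\max C_m<\min C_{m+1}$, having the following property: $d_{\mathcal P}(\bigoplus_{i\in A}M_i)$ is infinite whenever $A$ contains infinitely many of the $C_m$.

**Proposition 4.7.** *Let $\mathcal P$ be a transient point occurring in $G$, and let $L$ be a $\mathcal P$-layer. Let $X=\bigoplus_{i\ge1}M_i$ be a direct summand of the $R$-module $G$, with projections $\pi_i\in E$. Put $\pi_{>n}=\sum_{i>n}\pi_i$. If no $\pi_{>n}$ annihilates a nonzero submodule of $L$, then the decomposition absorbs $\mathcal P$.*

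*Proof.* Write $e=\sum k_je$ as in Lemma 4.1(iv). Fix $z_0\in L$ and $t_0=k_{j_0}e$ with $t_0z_0\ne0$. A *path* is a sequence $(t_0,b_0,t_1,\dots,b_{n-1},t_n)$ such that

* all $b_r\in J(E)$;
* $t_r=k_{j_r}e$ for distinct indices $j_0,\dots,j_n$;
* $t_rz_r\ne0$ for all $r\le n$, where $z_r$ is given by (2).

**Step 1.** *For any integer $N\geq 0$, every path has an extension $(b_n,t_{n+1})$ with $b_n=p\pi_iq$ for some $i>N$ and $p,q\in E$.*

Let $w=t_nz_n$. The submodule $J(E)w$ is nonzero, so there are $i>N$ and $q\in J(E)$ with $\pi_iqw\ne0$. Let $\Phi$ be the finite set of indices $j$ that have been used or satisfy $k_jez_n\ne0$.

The element $(\sum_{j\notin\Phi}k_je)\theta_n^{-1}$ is congruent to $e$ modulo $J(E)$. So it does not annihilate $E\pi_iqw$. Hence there are $j\notin\Phi$ and $p\in E$ with $k_je\theta_n^{-1}p\pi_iqw\ne0$. Then $b_n=p\pi_iq$ and $t_{n+1}=k_je$ satisfy (3).

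**Step 2.** *Construction of the sets $C_m$.*

We also construct finite sets of paths $\Pi_0\subseteq\Pi_1\subseteq\cdots$, starting with $\Pi_0=\{(t_0)\}$. At stage $m$, choose for each path in $\Pi_{m-1}$ one extension as in Step 1, with $i$ larger than all elements of the earlier sets $C_r$. Let $C_m$ be the set of indices $i$ chosen at this stage. Let $\Pi_m$ consist of $\Pi_{m-1}$ and these extensions.

**Step 3.** *The sets $C_m$ have the required property.*

Suppose that $A$ contains $C_{m_0},C_{m_1},\dots$, where $m_0<m_1<\cdots$. Start from $(t_0)$ and follow the extensions chosen at stages $m_0,m_1,\dots$. We obtain sequences as in Lemma 4.4, with $b_n=p_n\pi_{i_n}q_n$ for distinct $i_n\in A$. So there are $u_n\in E$ with
$$h=\sum_np_n\pi_{i_n}q_nu_nt_n\notin J(E).$$
Since $h\in Ee$, Lemma 4.1(ii) gives $h\notin\mathfrak p$. Put $\pi_A=\sum_{i\in A}\pi_i$. Then
$$h=\Big(\sum_np_n\pi_{i_n}\Big)\,\pi_A\,\Big(\sum_n\pi_{i_n}q_nu_nt_n\Big),$$
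and both families are summable. Thus $\pi_A\notin\mathfrak p$, that is, $d_{\mathcal P}(\bigoplus_{i\in A}M_i)\ge1$.

For every $r$, the set $A$ contains $r$ disjoint subsets, each containing infinitely many $C_m$. So this dimension is at least $r$ for every $r$. ∎

## 5. Comparing two direct sums

We first show that any disagreement between two countable decompositions is absorbed by both.

**Proposition 5.1.** *Let $X=\bigoplus_{i\ge1}M_i$ and $Y=\bigoplus_{j\ge1}N_j$, with $M_i,N_j\in\mathcal S$, satisfy condition (ii) of Theorem 1.4. If $\mathcal P$ is a point with*
$$\sum_id_{\mathcal P}(M_i)\ne\sum_jd_{\mathcal P}(N_j),$$
*then both decompositions absorb $\mathcal P$.*

*Proof.* Let $G=X\oplus Y$ and $E=\operatorname{End}(G)$. Let $\pi_i$ and $\rho_j$ be the projections onto $M_i$ and $N_j$. The point $\mathcal P$ is transient and occurs in $G$.

Suppose that one of the decompositions, say that of $X$, does not absorb $\mathcal P$. By Lemma 4.3 and Proposition 4.7, there are a $\mathcal P$-layer $L$ and an integer $n$ with $\pi_{>n}L=0$.

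**Step 1.** *We have $\rho_jL=0$ for almost all $j$.*

Suppose that $\rho_jL\ne0$. It is a subquotient of $N_j$ over the ring $\operatorname{End}(N_j)=\rho_jE\rho_j$, and it has a simple subquotient. By (1), the annihilator of this simple module defines a persistent point $\mathcal Q$ of $N_j$.

Since $\rho_jE\pi_{>n}E\rho_j$ annihilates $\rho_jL$, we have $\pi_{>n}\in\mathfrak q$. So $d_{\mathcal Q}(M_i)=0$ for $i>n$, and the hypothesis gives
$$\sum_ld_{\mathcal Q}(N_l)=d_{\mathcal Q}(M_1\oplus\dots\oplus M_n).$$
Hence $\mathcal Q$ is one of the finitely many points of $M_1\oplus\dots\oplus M_n$, and it is a point of only finitely many $N_l$. This proves Step 1.

Enlarge $n$ so that also $\rho_jL=0$ for all $j>n$. Put
$$\pi=\sum_{i\le n}\pi_i,\qquad\rho=\sum_{j\le n}\rho_j,\qquad\epsilon=\pi+\rho.$$
Then $H=\epsilon G\in\mathcal S$ and $(1-\epsilon)L=0$.

**Step 2.** *We may assume that $\mathfrak a=\operatorname{ann}_E(L)$ is not contained in $\mathfrak q$ for any transient point $\mathcal Q\ne\mathcal P$ of $H$.*

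Let $\mathcal Q$ be such a point. By Proposition 4.5, $L$ is not a $\mathcal Q$-layer. So it has a nonzero submodule whose annihilator is not contained in $\mathfrak q$. Replace $L$ by this submodule, which is still a $\mathcal P$-layer. Annihilators only grow in this process, and $H$ has finitely many points. So finitely many replacements suffice.

**Step 3.** *The contradiction.*

Since $1-\epsilon\in\mathfrak a$, the ring $\overline E=E/\mathfrak a\cong\epsilon E\epsilon/\epsilon\mathfrak a\epsilon$ is semilocal. Its maximal ideals are the ideals $\mathfrak q/\mathfrak a$, where $\mathcal Q$ is a point of $H$ with $\mathfrak a\subseteq\mathfrak q$. The point $\mathcal P$ is one of these, because $1-\epsilon\in\mathfrak a\subseteq\mathfrak p\ne E$. By Step 2, all the others are persistent.

For each such $\mathcal Q$ we have $1-\epsilon\in\mathfrak q$. So the right ideals of $E/\mathfrak q$ generated by $\pi$ and $\rho$ have lengths
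$$d_{\mathcal Q}(\pi G)=\sum_{i\ge1}d_{\mathcal Q}(M_i)\qquad\text{and}\qquad d_{\mathcal Q}(\rho G)=\sum_{j\ge1}d_{\mathcal Q}(N_j).$$
These lengths agree for $\mathcal Q\ne\mathcal P$ and differ for $\mathcal Q=\mathcal P$. The roles of $\pi$ and $\rho$ are now symmetric, so assume that $\pi$ has the greater length at $\mathcal P$.

Modulo the radical of $\overline E$, there is an epimorphism $\pi\overline E\to\rho\overline E$. By projectivity and Nakayama's lemma it lifts to a split epimorphism. Its kernel is $f\overline E$ for an idempotent $f\in\overline E$. Comparing lengths shows that $f\ne0$, and that $f$ lies in every maximal ideal other than $\mathfrak p/\mathfrak a$.

As $L$ is a faithful $\overline E$-module, it contains an element $w=fw\ne0$. Let $C$ be a simple quotient of $\overline Ew$. Then $fC\ne0$, so the annihilator of $C$ in $E$ must be $\mathfrak p$. By (1), $\mathfrak p$ is closed under sums of summable families. This contradicts Lemma 4.1(i) and (iv). ∎

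It remains to build the isomorphism. We use a variant of the Eilenberg swindle, in which the discrepancies between finite blocks are stored in the absorbing subsums.

**Proof of Theorem 1.4.** By Proposition 2.2, we only need to show that (ii) implies (i).

**Step 1.** *Reduction to countable families.*

For each persistent point $\mathcal P$ of some $M_i$ or $N_j$, choose a bijection
$$\{(i,s)\mid i\in\Lambda,\ 1\le s\le d_{\mathcal P}(M_i)\}\longrightarrow\{(j,s)\mid j\in\Lambda',\ 1\le s\le d_{\mathcal P}(N_j)\}.$$
Join $i$ to $j$ if one of these bijections sends some $(i,s)$ to some $(j,s')$. In the resulting graph on $\Lambda\sqcup\Lambda'$ every vertex has finite degree, so the connected components are countable. The two subfamilies indexed by a component again satisfy (ii).

It suffices to treat each component separately. Adding zero modules if necessary, we may assume that the two sums are $X=\bigoplus_{i\ge1}M_i$ and $Y=\bigoplus_{j\ge1}N_j$.

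**Step 2.** *Cutting the sums into blocks.*

Call a point *balanced* if $\sum_i d_{\mathcal P}(M_i)=\sum_j d_{\mathcal P}(N_j)$. There are at most countably many unbalanced points $\mathcal P_1,\mathcal P_2,\dots$. By Proposition 5.1, both decompositions absorb each of them.

We choose integers $0=a_0<a_1<\cdots$ and $0=b_0<b_1<\cdots$, and put
$$A_k=\bigoplus_{i\le a_k}M_i,\qquad B_k=\bigoplus_{j\le b_k}N_j,\qquad X_k=\bigoplus_{a_{k-1}<i\le a_k}M_i,\qquad Y_k=\bigoplus_{b_{k-1}<j\le b_k}N_j.$$
Let $(D_k^+,D_k^-)$ be $(A_k,B_k)$ for odd $k$, and $(B_k,A_k)$ for even $k$. We impose two conditions for each $k\ge1$.

* For every balanced point $\mathcal P$, we have $d_{\mathcal P}(D_k^-)\le d_{\mathcal P}(D_k^+)$.
* For every unbalanced point $\mathcal P_r$ with $r\le k$, the interval $(a_{k-1},a_k]$ contains one of the sets $C_m$ of Definition 4.6 for $X$ and $\mathcal P_r$. The interval $(b_{k-1},b_k]$ contains one of those for $Y$ and $\mathcal P_r$.

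Both conditions can be met recursively. For odd $k$, first choose $b_k$ large enough, and then $a_k$. This is possible because $B_k$ has finitely many points, each with finite dimension. For even $k$, choose them in the opposite order.

Partition the even positive integers into infinitely many infinite sets. For $k\ge1$, let $U_k$ be the direct sum of the blocks $X_l$ with $l$ in the $k$-th set. In the same way, define $V_k$ from the blocks $Y_l$ with $l$ odd. Thus
$$U:=\bigoplus_{k\ge1}U_k=\bigoplus_{l\text{ even}}X_l,\qquad V:=\bigoplus_{k\ge1}V_k=\bigoplus_{l\text{ odd}}Y_l.$$

By the second condition, $d_{\mathcal P}(U_k)$ and $d_{\mathcal P}(V_k)$ are infinite at every unbalanced point. Together with the first condition, this shows that $d_{\mathcal P}(D_k^-)\le d_{\mathcal P}(U_k\oplus D_k^+)$ at *every* point, and likewise for $V_k$. By Lemma 2.1, there are modules $U_k'$ and $V_k'$ with
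$$U_k'\oplus D_k^-\cong U_k\oplus D_k^+,\qquad V_k'\oplus D_k^-\cong V_k\oplus D_k^+.\tag{4}$$
Put $U_0=U_0'=0$, so that the first isomorphism also holds for $k=0$.

**Step 3.** *Exchanging the blocks.*

We claim that
$$X_k\oplus U_{k-1}\oplus U_k\cong Y_k\oplus U'_{k-1}\oplus U'_k\qquad(k\ge1\text{ odd}),\tag{5}$$
$$U'_k\oplus V_k\cong U_k\oplus V'_k\qquad(k\ge1),\tag{6}$$
$$X_k\oplus V'_{k-1}\oplus V'_k\cong Y_k\oplus V_{k-1}\oplus V_k\qquad(k\ge2\text{ even}).\tag{7}$$
In each case we add a module in $\mathcal S$ to both sides, apply (4), and cancel the added module.

* For (5), add $D_{k-1}^-\oplus D_k^-=A_{k-1}\oplus B_k$. Both sides become $A_k\oplus B_k\oplus U_{k-1}\oplus U_k$.
* For (6), add $D_k^-$. Both sides become $U_k\oplus V_k\oplus D_k^+$.
* For (7), add $D_{k-1}^-\oplus D_k^-=B_{k-1}\oplus A_k$. Both sides become $A_k\oplus B_k\oplus V_{k-1}\oplus V_k$.

Put $U'=\bigoplus U'_k$ and $V'=\bigoplus V'_k$. Taking the direct sum of each of (5), (6) and (7) over its range of $k$, we obtain in turn
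$$X=\Big(\bigoplus_{k\text{ odd}}X_k\Big)\oplus U\ \cong\ V\oplus U'\ \cong\ U\oplus V'\ \cong\ \Big(\bigoplus_{k\text{ even}}Y_k\Big)\oplus V=Y.\qquad∎$$
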